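\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{innerass}{Assumption}
\newenvironment{assumption}[1]{\renewcommand\theinnerass{#1}\innerass}{\endinnerass}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Far}{\mathcal{F}}
\newcommand{\Near}{\mathcal{N}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Boundary representations on log--Sobolev spaces]{Boundary representations on log--Sobolev spaces: exact asymptotics and the role of strong hyperbolicity}
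\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boucher and \v{S}pakula showed that, for a group acting geometrically on a strongly hyperbolic space, the $p$-th power of the norm of the boundary representation on $W^{\log,p}$ is comparable to word length. We show that it equals twice the normalised Harish-Chandra function up to a bounded error, and we compute it further up to a remainder of optimal order, which vanishes for $p=1$ and long group elements. Every non-zero orbit grows at the same rate, which answers a question of theirs. The asymptotics hold for all M\"obius maps of a compact Ahlfors--David regular space. We also prove that the linear growth estimate extends to word metrics, but not to all hyperbolic metrics.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a non-elementary hyperbolic group with a proper cocompact isometric action on a roughly geodesic hyperbolic space $(X,\rho)$. Fix $o\in X$, and write $|g|=\rho(go,o)$ and $\langle\cdot,\cdot\rangle_o$ for the Gromov product. Give $Z=\partial X$ a visual metric $d\asymp e^{-\eps\langle\cdot,\cdot\rangle_o}$ of diameter at most $1$, and let $D$ be its Hausdorff dimension. By a \emph{Patterson--Sullivan measure} we mean a probability measure $\nu$ on $Z$ which is Ahlfors--David regular: $\nu(B(\xi,r))\asymp r^D$ for $r\le1$. Such measures exist, and are mutually comparable and quasi-invariant \cite{Coo,BHM}. Write $\mathrm{d}\nu(g\omega)=J_g(\omega)\dd\nu(\omega)$. For $1\le p<\infty$ and $t\in\mathbb{R}$, the \emph{boundary representation} $\pi=\pi^{(p)}_{it}$ is given by
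\begin{equation}\label{eq:pi}
(\pi(g)\phi)(g\omega)=J_g(\omega)^{-\frac1p+\frac{it}{D}}\,\phi(\omega).
\end{equation}
It is isometric on $L^p(\nu)$. We study it on the space $W=W^{\log,p}(Z)$ of those $\phi\in L^p$ for which
\[
\E(\phi)=\iint_{Z^2}\frac{|\phi(\omega)-\phi(\zeta)|^p}{d^D(\omega,\zeta)}\dd\nu(\omega)\dd\nu(\zeta)
\]
is finite, with the norm $\|\phi\|_W^p=\|\phi\|_p^p+\E(\phi)$. Throughout, $\|\pi(g)\|$ is the operator norm on $W$. For $p=2$, $W$ is the form domain of the logarithmic Laplacian of Gerontogiannis and Mesland \cite{GM}.

\medskip

The starting point is the following setting; see \cite{NS} for strong hyperbolicity.

\begin{assumption}{(Hyp)}\label{ass:hyp}
The space $X$ is strongly hyperbolic with parameter $\eps$, the metric is $d=e^{-\eps\langle\cdot,\cdot\rangle_o}$, and $\nu$ is the normalised $D$-dimensional Hausdorff measure.
\end{assumption}

Under this Assumption, Boucher and \v{S}pakula \cite[Theorem 1.1]{BS} proved that
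\begin{equation}\label{eq:BS}
\|\pi(g)\|^p\asymp_t 1+|g|.
\end{equation}
This is the limiting case of their uniform boundedness theorem for fractional Sobolev spaces \cite{BS0}, and to our knowledge it is the best estimate available. We replace it by an asymptotic formula. Let $\Xi(g)=\int J_g^{1/2}\dd\nu$ be the Harish-Chandra function, and put
\begin{equation}\label{eq:Lambda}
\Lambda(g)=e^{\eps D|g|/2}\,\Xi(g)=\int_Z e^{\eps D\langle\xi,go\rangle_o}\dd\nu(\xi)\asymp 1+|g|.
\end{equation}

\begin{theorem}\label{thm:main}
Suppose \ref{ass:hyp} and let $1\le p<\infty$. There is a constant $C$ such that for all $g\in\Gamma$, $t\in\mathbb{R}$ and $\phi\in W$,
\begin{equation}\label{eq:orbit}
\big|\,\E(\pi(g)\phi)-2\Lambda(g)\|\phi\|_p^p\,\big|\le \E(\phi)+C\log(2+|t|)\,\|\phi\|_p^p .
\end{equation}
Consequently,
\[
\|\pi(g)\|^p=2\Lambda(g)+O\big(\log(2+|t|)\big).
\]
\end{theorem}

The leading term depends on neither $p$ nor $t$. It is $4|g|+O(1)$ for $X=\mathbb{H}^3$, but in general $\|\pi(g)\|^p/|g|$ has no limit (Examples \ref{ex:H3} and \ref{ex:tree}). The bounded error can be identified too, because the norm is almost attained at the constant function.

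\begin{theorem}\label{thm:remainder}
Suppose \ref{ass:hyp} and fix $t\in\mathbb{R}$.
\begin{enumerate}
\item If $p=1$, then $\|\pi(g)\|=\|\pi(g)\one\|_W$ for all but finitely many $g$.
\item If $p>1$, then $0\le\|\pi(g)\|^p-\|\pi(g)\one\|_W^p\prec_t\Lambda(g)^{-1/(p-1)}$ for all $g$.
\item If $p>1$ and $t=0$, then $\|\pi(g)\|^p-\|\pi(g)\one\|_W^p\asymp\Lambda(g)^{-1/(p-1)}$ for all but finitely many $g$.
\end{enumerate}
\end{theorem}

Here $\|\pi(g)\one\|_W^p$ is an explicit double integral, see \eqref{eq:change}. Since \eqref{eq:orbit} applies to every vector, it also gives the following.

\begin{corollary}\label{cor:orbits}
Suppose \ref{ass:hyp}. For every $\phi\in W$ we have $\|\pi(g)\phi\|_W^p/\Lambda(g)\to2\|\phi\|_p^p$ as $g\to\infty$. For every non-zero subspace $Y\subseteq W$ we have $\|\pi(g)|_Y\|^p=2\kappa_Y\Lambda(g)+O_t(1)$, where $\kappa_Y=\sup_{0\neq\phi\in Y}\|\phi\|_p^p/\|\phi\|_W^p>0$.
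\end{corollary}

In \cite[Question 9.1]{BS} it is asked whether $\pi^{(1)}_0$ is uniformly bounded on the functions of mean zero in $W^{\log,1}$. The motivation is the construction of proper uniformly Lipschitz affine actions; see \cite{GZ} for the current state of that subject. By the Corollary, the answer is no: this subrepresentation grows linearly.

\medskip

We next ask which hypotheses are needed. The proofs above use neither the space $X$ nor the cocompactness of the action, and most of them need only an upper bound on the measure of balls.

\begin{theorem}\label{thm:mobius}
Suppose Assumption \ref{ass:conf} below, and define $\Lambda$ by \eqref{eq:Lambda-general}. Then Theorem \ref{thm:main} and parts (1), (2) of Theorem \ref{thm:remainder} hold, with ``all but finitely many $g$'' replaced by ``all $g$ with $\Lambda(g)$ large enough''. If $\nu$ is Ahlfors--David regular, then so does part (3), and
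\[
\Lambda(g)\asymp1+\log\big(\max|g'|/\min|g'|\big).
\]
This applies to all M\"obius homeomorphisms of a compact Ahlfors--David regular space with its Hausdorff measure.
\end{theorem}

It remains to ask whether \eqref{eq:BS} holds for an arbitrary hyperbolic space $X$. Changing the Patterson--Sullivan measure does not change the space $W$. It does, however, conjugate $\pi$ by a multiplication operator that need not preserve $W$. So the right question is whether \emph{some} choice of $\nu$ works. The answer is yes for word metrics, and no in general.

\begin{theorem}\label{thm:graphs}
Let $X$ be the vertex set of a connected locally finite graph with its path metric, for example any Cayley graph of $\Gamma$. Then there is a Patterson--Sullivan measure for which $\|\pi(g)\|^p\asymp1+|g|$ for all $1\le p<\infty$, uniformly in $g\in\Gamma$ and $t\in\mathbb{R}$.
\end{theorem}

\begin{theorem}\label{thm:counter}
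The free group $F_2$ carries a left-invariant, roughly geodesic, hyperbolic metric, quasi-isometric to the word metric, such that for every Patterson--Sullivan measure, every $1\le p<\infty$ and every $t\in\mathbb{R}$,
\[
\sup_{g\in F_2}\frac{\|\pi(g)\one\|_W^p}{1+|g|}=\infty .
\]
\end{theorem}

In Theorem \ref{thm:graphs} we obtain only the order of growth. We do not know whether it extends to all proper geodesic spaces.

\medskip

Our main tool is a transformation law for $\E$ whose error term is uniform in $g$ (Proposition \ref{prop:law}). For $p=2$, $t=0$ on the round sphere, such a law underlies the conformal invariance of Beckner's logarithmic Sobolev inequality \cite{Bec,FKT}. For Kleinian groups and $p=2$, $t=0$, it was shown in \cite{GM} that each $\pi(g)$ has a bounded commutator with the logarithmic Laplacian. The initial change of variables and a splitting into three regions follow \cite{BS}. The logarithmic Sobolev inequality of \cite{BS} is needed only for Theorem \ref{thm:graphs}.

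\section{Preliminaries}

\subsection{Setup}
Sections \ref{sec:basic}--\ref{sec:proofs} are written under the following assumption.

\begin{assumption}{(Conf)}\label{ass:conf}
The compact metric space $(Z,d)$ has diameter at most $1$, and $\nu$ is a Borel probability measure with $\nu(B(\xi,r))\le C_0r^D$ for all $\xi$ and $r$, where $D>0$. We consider homeomorphisms $g$ of $Z$ which admit a continuous function $|g'|>0$ with
\begin{equation}\label{eq:GMV}
d^2(g\xi,g\eta)=|g'|(\xi)\,|g'|(\eta)\,d^2(\xi,\eta),\qquad J_g=|g'|^D .
\end{equation}
\end{assumption}

When $\nu$ is the normalised Hausdorff measure, every M\"obius homeomorphism satisfies \eqref{eq:GMV} \cite[Section 4]{Nica}. Under \ref{ass:hyp} it holds for $g\in\Gamma$, with $|g'|(\xi)=\exp(\eps(2\langle\xi,g^{-1}o\rangle_o-|g|))$ \cite{NS}.

\subsection{Notation}
The constants in $\prec$, $\asymp$ and $O(\cdot)$, and those named $c$ and $C$, may depend on the spaces, on $\nu$ and on $p$, but never on $g$ or $\phi$. Dependence on $t$ is indicated. We write $\mathrm{d}\mu=d^{-D}(\omega,\zeta)\dd\nu(\omega)\dd\nu(\zeta)$.

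\subsection{Metric derivatives}
The next lemma provides a substitute for the point $g^{-1}o$ when there is no space $X$.

\begin{lemma}\label{lem:profile}
Suppose \ref{ass:conf}. There is $L\ge1$ such that for every $g$, some positive multiple $\delta=\delta_g$ of $|g'|^{-1/2}$ satisfies, for all $\xi,\eta\in Z$,
\begin{equation}\label{eq:profile}
\delta\le2,\qquad|\delta(\xi)-\delta(\eta)|\le Ld(\xi,\eta),\qquad|d(\xi,\eta)-\delta(\xi)|\le L\delta(\eta).
\end{equation}
Under \ref{ass:hyp} one can take $\delta=e^{-\eps\langle\cdot,g^{-1}o\rangle_o}$.
\end{lemma}

\begin{proof}
Under \ref{ass:hyp}, \eqref{eq:profile} with $L=1$ follows from the definition of strong hyperbolicity.

In general, let $h$ be the multiple of $|g'|^{-1/2}$ with maximum $1$. By \eqref{eq:GMV} applied to $g\xi,g\eta,g\zeta$, the numbers
\[
h(\zeta)d(\xi,\eta),\qquad h(\xi)d(\eta,\zeta),\qquad h(\eta)d(\xi,\zeta)
\]
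satisfy the triangle inequalities. Hence $|h(\xi)-h(\eta)|\,d(\xi,\zeta)\le2d(\xi,\eta)$. Choosing $\zeta$ far from $\xi$, we see that $h$ is $L_0$-Lipschitz with $L_0=4/\diam Z$.

Now let $h(\zeta)=1$ and $h(a)=\min h$, and put $\kappa=d(a,\zeta)+h(a)$. Then $1/L_0\le\kappa\le2$. The triangle inequalities above give $d(\eta,a)\le h(\eta)+h(a)\le2h(\eta)$ and $|d(\xi,\eta)-h(\xi)d(\eta,\zeta)|\le h(\eta)$. The first of these implies $|d(\eta,\zeta)-\kappa|\le3h(\eta)$, and so $|d(\xi,\eta)-\kappa h(\xi)|\le4h(\eta)$. Take $\delta=\kappa h$ and $L=4L_0$.
\end{proof}

We fix such a $\delta$ for each $g$, the stated one under \ref{ass:hyp}, and define
\begin{equation}\label{eq:Lambda-general}
\Lambda(g)=\int_Z\delta^{-D}\dd\nu\ge2^{-D}.
\end{equation}
As $\Xi(g)=\Xi(g^{-1})$, this agrees with \eqref{eq:Lambda}.

\subsection{Integral estimates}
By \eqref{eq:profile}, the set $\{\delta\le s\}$ has diameter at most $(L+1)s$. Thus $f=\delta$, as well as $f=d(\omega,\cdot)$, satisfies $\nu\{f\le s\}\prec s^D$. Summing over dyadic ranges of $f$ gives, for $\alpha>0$ and $0<s\le S$,
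\begin{equation}\label{eq:layer}
\int_{f\le s}f^{\alpha-D}\prec_\alpha s^\alpha,\qquad\int_{f\ge s}f^{-\alpha-D}\prec_\alpha s^{-\alpha},\qquad\int_{s\le f\le S}f^{-D}\prec1+\log\frac Ss .
\end{equation}

If $\nu$ is Ahlfors--David regular, then $\nu\{\delta\le s\}\succ s^D$ for $2\min\delta\le s\le1$, because $\delta$ is Lipschitz. Since $\int\max(\delta,s)^{-D}\dd\nu=D\int_s^\infty\nu\{\delta\le r\}r^{-D-1}\dd r$, we get
\begin{equation}\label{eq:lower}
\int_{\delta\ge s}\delta^{-D}\dd\nu\ge c\log\frac1s-C\qquad(s\ge\min\delta).
\end{equation}
Also $\max\delta\asymp1$ by \eqref{eq:profile}. Hence in this case $\Lambda(g)\asymp1+\log(\max|g'|/\min|g'|)$. Under \ref{ass:hyp} we have $\min\delta\asymp e^{-\eps|g|}$ \cite[Proposition 2.1]{BS}, so $\Lambda(g)\asymp1+|g|$.

\section{Basic calculation}\label{sec:basic}

Fix $g$. For $(\omega,\zeta)\in Z^2$ we abbreviate
\[
u=\frac{\delta(\zeta)}{\delta(\omega)},\qquad\theta=u^{D/p},\qquad x=\phi(\omega),\qquad y=\phi(\zeta).
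\]
Changing variables with \eqref{eq:pi} and \eqref{eq:GMV} gives
\begin{equation}\label{eq:change}
\E(\pi(g)\phi)=\iint_{Z^2}\big|\theta^{-1}x-\theta u^{-2it}y\big|^p\dd\mu ,
\end{equation}
and the integrand is symmetric in $\omega$ and $\zeta$. Define
\[
V(\omega)=\int_Z\frac{u^{-D}-1}{d^D(\omega,\zeta)}\dd\nu(\zeta).
\]
This integral converges absolutely and $V$ is bounded, as $\delta$ is positive and Lipschitz.

\begin{proposition}\label{prop:law}
For every $\phi\in W$,
\[
\E(\pi(g)\phi)=\E(\phi)+2\int_ZV|\phi|^p\dd\nu+O\big(\log(2+|t|)\,\|\phi\|_p^p\big).
\]
If $p=2$ and $t=0$, the error term is zero.
\end{proposition}

For the proof, put $u_0=\min(1/(2L),2^{-p/D})$ and split $Z^2$ into
\[
\Far=\{u\le u_0\},\qquad\Near=\{u_0<u<1/u_0\},
\]
and the mirror image of $\Far$. By \eqref{eq:profile},
\begin{align}
\text{on }\Far:&\quad |d(\omega,\zeta)/\delta(\omega)-1|\le Lu\le\tfrac12,\quad\theta\le\tfrac12;\label{eq:far}\\
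\text{on }\Near:&\quad d(\omega,\zeta)\prec\delta(\omega)\asymp\delta(\zeta),\quad|1-u|\le Ld(\omega,\zeta)/\delta(\omega).\label{eq:near}
\end{align}

\begin{lemma}\label{lem:schur}
For measurable $f\ge0$, $\alpha>0$ and $T\ge1$,
\begin{align}
\iint_\Far\big(\theta^{1-p}f(\omega)+\theta f(\zeta)\big)\dd\mu&\prec\|f\|_1,\label{eq:schur-far}\\
\iint_\Near\min(1,T|1-u|)^\alpha\big(f(\omega)+f(\zeta)\big)\dd\mu&\prec_\alpha\log(1+T)\,\|f\|_1.\label{eq:schur-near}
\end{align}
\end{lemma}

\begin{proof}
On $\Far$ we have
\[
\theta^{1-p}d^{-D}\asymp\delta(\omega)^{-D/p}\delta(\zeta)^{D/p-D},\qquad\theta d^{-D}\asymp\delta(\zeta)^{D/p}\delta(\omega)^{-D/p-D}.
\]
By \eqref{eq:layer}, the first expression has bounded integral in $\zeta$ and the second has bounded integral in $\omega$. For \eqref{eq:schur-near} it suffices by symmetry to treat $f(\omega)$. Use \eqref{eq:near}, split the $\zeta$-integral at $d(\omega,\zeta)=\delta(\omega)/T$, and apply the first and third estimates of \eqref{eq:layer}.
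\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:law}]
Let $\Phi(x,y)=|x-y|^p-|x|^p-|y|^p$. Then
\[
\big|\theta^{-1}x-\theta u^{-2it}y\big|^p=|x-y|^p+(u^{-D}-1)|x|^p+(u^D-1)|y|^p+R,
\]
where $R=\Phi(\theta^{-1}x,\theta u^{-2it}y)-\Phi(x,y)$. The first three terms integrate to $\E(\phi)+2\int V|\phi|^p$. If $p=2$ and $t=0$, then $R=0$. In general $R$ is symmetric, so it is enough to bound it on $\Near$ and on $\Far$.

The function $\Phi$ is locally Lipschitz and homogeneous of degree $p$. So on $\Near$ we have
\[
|R|\prec\min\big(1,(1+|t|)|1-u|\big)\,(|x|^p+|y|^p),
\]
and \eqref{eq:schur-near} applies.

On $\Far$ we use the elementary inequality behind the Brezis--Lieb lemma \cite{BL}: for $0<\theta\le1$,
\[
|\Phi(x,y)|\prec\max(|x|,|y|)^{p-1}\min(|x|,|y|)\le\theta|x|^p+\theta^{1-p}|y|^p .
\]
(For the last step, consider separately whether or not $|y|\le\theta|x|$.) Applying this to the pairs $(\theta^{-1}x,\theta u^{-2it}y)$ and $(y,x)$ gives the same bound twice:
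\begin{equation}\label{eq:BL}
|\Phi(\theta^{-1}x,\theta u^{-2it}y)|+|\Phi(x,y)|\prec\theta^{1-p}|x|^p+\theta|y|^p .
\end{equation}
Now \eqref{eq:schur-far} finishes the proof.
\end{proof}

\section{Geometric control}

We now compute $V$ up to a bounded error. Put
\[
M(\omega)=\int_{u\le u_0}\frac{u^{-D}}{d^D(\omega,\zeta)}\dd\nu(\zeta),\qquad N(\omega)=\int_{u\ge1/u_0}\frac{\mathrm{d}\nu(\zeta)}{d^D(\omega,\zeta)} .
\]

\begin{proposition}\label{prop:V}
Uniformly in $g$ and $\omega$,
\[
V=\Lambda(g)-2N+O(1),\qquad M=\Lambda(g)-N+O(1),\qquad N(\omega)=\int_{\delta\ge\delta(\omega)}\delta^{-D}\dd\nu+O(1).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:far} and its mirror image,
\[
M(\omega)=\int_{u\le u_0}\frac{1+O(u)}{\delta(\zeta)^D}\dd\nu(\zeta),\qquad N(\omega)=\int_{u\ge1/u_0}\frac{1+O(1/u)}{\delta(\zeta)^D}\dd\nu(\zeta).
\]
By \eqref{eq:layer}, both error terms integrate to $O(1)$, and so does $\delta(\zeta)^{-D}$ over $u_0<u<1/u_0$. This proves the last two claims.

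The difference $V-(M-N)$ is bounded in absolute value by
\[
\int_{u\le u_0}d^{-D}+\int_{u\ge1/u_0}u^{-D}d^{-D}+\int_{u_0<u<1/u_0}|u^{-D}-1|\,d^{-D}.
\]
The three integrands are at most constant multiples of $\delta(\omega)^{-D}$, $\delta(\omega)^D\delta(\zeta)^{-2D}$ and $\delta(\omega)^{-1}d^{1-D}$, respectively. So each integral is $O(1)$, by \eqref{eq:layer} and \eqref{eq:near}.
\end{proof}

The function $N$ is not uniformly bounded, but it obeys a Hardy inequality.

\begin{proposition}\label{prop:hardy}
For every $\phi\in W$ we have $2\int N|\phi|^p\dd\nu\le\E(\phi)+C\|\phi\|_p^p$.
\end{proposition}

\begin{proof}
We have $\E(\phi)\ge2\iint_\Far|x-y|^p\dd\mu\ge2\iint_\Far(|y|^p-|\Phi(x,y)|)\dd\mu$. The term $|y|^p$ contributes exactly $2\int N|\phi|^p$. The other term is $O(\|\phi\|_p^p)$, by \eqref{eq:BL} and \eqref{eq:schur-far}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:remainder} and \ref{thm:mobius}}\label{sec:proofs}

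We continue under \ref{ass:conf}, so that Theorem \ref{thm:mobius} is proved along with the other two. Under \ref{ass:hyp}, $\Lambda(g)$ exceeds any given bound for all but finitely many $g$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:law} and \ref{prop:V} give
\[
\E(\pi(g)\phi)-2\Lambda(g)\|\phi\|_p^p=\E(\phi)-4\int N|\phi|^p\dd\nu+O\big(\log(2+|t|)\|\phi\|_p^p\big).
\]
By Proposition \ref{prop:hardy}, the term $4\int N|\phi|^p$ lies between $0$ and $2\E(\phi)+2C\|\phi\|_p^p$. This proves \eqref{eq:orbit}. As $\pi(g)$ is isometric on $L^p$, it follows that
\[
\|\pi(g)\phi\|_W^p=2\Lambda(g)\|\phi\|_p^p+O\big(\log(2+|t|)\|\phi\|_W^p\big).
\]
Taking the supremum over the unit sphere of a subspace $Y$ gives Corollary \ref{cor:orbits}. For $Y=W$ we have $\kappa_Y=1$, attained at $\one$.
\end{proof}

For Theorem \ref{thm:remainder} we fix $t$, and in the rest of this section we let constants depend on it. Put $m=\|\pi(g)\one\|_W^p$. Then $m\ge1$ and $m=2\Lambda(g)+O(1)$, so $m\asymp\Lambda(g)$. Let
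\[
Q(\phi)=\|\pi(g)\phi\|_W^p-m\|\phi\|_p^p,
\]
so that $Q(\one)=0$ and
\begin{equation}\label{eq:deficit}
\|\pi(g)\phi\|_W^p-m\|\phi\|_W^p=Q(\phi)-m\,\E(\phi).
\end{equation}
Splitting \eqref{eq:change} over the three regions gives
\begin{equation}\label{eq:Q}
Q(\phi)=A(\phi)^p+\int_Zw|\phi|^p\dd\nu+2\iint_\Far\theta^{-p}H(x,y)\dd\mu .
\end{equation}
Here $A(\phi)^p$ is the part of \eqref{eq:change} over $\Near$, and
\[
w=1+2M-m=-2N+O(1),\qquad H(x,y)=|x-\lambda y|^p-|x|^p,\qquad\lambda=\theta^2u^{-2it}.
\]
Note that $|\lambda|\le\frac14$ on $\Far$.

\begin{lemma}\label{lem:Q}
Uniformly in $g$, we have $|Q(\one+v)|\prec\|v\|_W+\|v\|_W^p$ for all $v\in W$.
\end{lemma}

\begin{proof}
We compare each term of \eqref{eq:Q} with its value at $\phi=\one$.

The map $A$ is a seminorm. Its integrand is $\prec|x-y|^p+|1-u|(|x|^p+|y|^p)$, so $A(\phi)\prec\|\phi\|_W$ by \eqref{eq:schur-near}. This settles the first term.

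The second term changes by $\prec\int(1+N)(|v|+|v|^p)\dd\nu$. Apply H\"older's inequality, and Proposition \ref{prop:hardy} for $v$ and for $\one$.

For the third term, write $v_1=v(\omega)$ and $v_2=v(\zeta)$. The mean value theorem gives
\[
|H(1+v_1,1+v_2)-H(1+v_1,1)|\prec|\lambda v_2|(1+|v_1|)^{p-1}+|\lambda v_2|^p .
\]
Furthermore,
\begin{equation}\label{eq:mixed}
|H(1+v_1,1)-H(1,1)|\prec|\lambda|\,(|v_1|+|v_1|^p).
\end{equation}
Indeed, for $|v_1|\le\frac14$ the left side is a mixed second difference of $|z|^p$ on the disc $|z-1|\le\frac12$, where that function is smooth. For $|v_1|>\frac14$, both values of $H$ are $O(|\lambda|(1+|v_1|)^{p-1})$. After multiplication by $\theta^{-p}$, the total change is therefore at most a constant times
\[
\big(\theta|v_2|^p\big)^{1/p}\big(\theta^{1-p}(1+|v_1|)^p\big)^{1-1/p}+\theta|v_2|^p+\theta^{1-p}(|v_1|+|v_1|^p).
\]
By H\"older's inequality and \eqref{eq:schur-far}, its integral over $\Far$ is $\prec\|v\|_p+\|v\|_p^p$.
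\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:remainder}]
Functions with non-zero mean are dense in $W$. So to bound $\|\pi(g)\|$ it suffices to consider $\phi=\one+v$ with $\int v\dd\nu=0$. Put $E=\E(v)^{1/p}$. Jensen's inequality and $d\le1$ give $\|v\|_p\le E$ and $\|\phi\|_W\ge1$. By \eqref{eq:deficit} and Lemma \ref{lem:Q},
\[
0\le\|\pi(g)\|^p-m\le\sup_{E\ge0}\big(C(E+E^p)-mE^p\big).
\]
When $m\ge2C$, the right side is $0$ if $p=1$ and is $\prec m^{-1/(p-1)}$ if $p>1$. When $m<2C$, part (2) follows from Theorem \ref{thm:main}. This proves (1) and (2).

For (3), let $t=0$ and $p>1$. Take $v=\max(0,1-\delta/s)$ for a small constant $s$, and put $\phi=\one-\tau v$ with $0<\tau\le\frac14$. If $\Lambda(g)$ is large, then $\min\delta\le s/4$. We again compare the terms of \eqref{eq:Q} with their values at $\one$.

By convexity of $|\cdot|^p$, the integrand of $A^p$ drops by at most $C\tau|1-u|^{p-1}(v_1+v_2)$. So the first term drops by at most $C\tau\|v\|_1$, by \eqref{eq:schur-near}. As $\lambda>0$, \eqref{eq:mixed} gives
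\[
H(1-\tau v_1,1-\tau v_2)\ge H(1-\tau v_1,1)\ge H(1,1)-C\lambda\tau v_1 .
\]
So the third term also drops by at most $C\tau\|v\|_1$, by \eqref{eq:schur-far}. These constants do not depend on $s$. On the support of $v$ we have $-w\ge c\log(1/s)-C$, by Proposition \ref{prop:V} and \eqref{eq:lower}. Since $1-\phi^p\ge\tau v$, we can fix $s$ so small that $Q(\phi)\ge\tau\|v\|_1$.

With $s$ fixed, $\|v\|_1\succ1$ by regularity, and $\E(v)\prec1$ because $v$ is $L/s$-Lipschitz. Hence \eqref{eq:deficit} is at least $c\tau-Cm\tau^p$, while $\|\phi\|_W\prec1$. Take $\tau$ to be a small multiple of $m^{-1/(p-1)}$.
\end{proof}

We close the section by computing the leading term in two cases.

\begin{example}\label{ex:H3}
For $X=\mathbb{H}^3$ and $\eps=1$ we have $D=2$ and $\Xi(g)=|g|/\sinh|g|$. Hence $\|\pi(g)\|^p=4|g|+O_t(1)$.
\end{example}

\begin{example}\label{ex:tree}
Let $X$ be the Cayley tree of the free group $F_k$, where the edges labelled $s^{\pm1}$ have length $l_s$. Put $x_s=e^{-\eps Dl_s}$, and let $[v]\subset Z$ be the cylinder of a reduced word $v$. If $v$ ends in $s$, then \eqref{eq:GMV} gives $\nu[v]=e^{-\eps D|v|}(1-\nu[s^{-1}])$. Applying this to $v=s^{\pm1}$ yields $\nu[s]=x_s/(1+x_s)$, and hence $\nu[v]=e^{-\eps D|v|}/(1+x_s)$. For a reduced word $g=s_1\cdots s_n$ with prefixes $v_j=s_1\cdots s_j$, we obtain
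\[
\Lambda(g)=1+\sum_{j=1}^n\big(e^{\eps D|v_j|}-e^{\eps D|v_{j-1}|}\big)\nu[v_j]=1+\sum_{j=1}^n\tanh\frac{\eps Dl_{s_j}}2 .
\]
For unit lengths this gives $\|\pi(g)\|^p=\frac{2(k-1)}k|g|+O_t(1)$. If $l_a\ne l_b$, then $\|\pi(g)\|^p/|g|$ has different limits along $a^n$ and $b^n$, by strict concavity of $\tanh$. So $\Lambda(g)$ cannot be replaced by a multiple of $|g|$ in Theorem \ref{thm:main}.
\end{example}

\section{Word metrics}

In this section we prove Theorem \ref{thm:graphs}. Put $\delta=e^{-\eps\langle\cdot,g^{-1}o\rangle_o}$ and $u=\delta(\zeta)/\delta(\omega)$ as before. Now \eqref{eq:GMV} holds only up to constants: for any Patterson--Sullivan measure \cite{Coo},
\begin{equation}\label{eq:quasi}
d(g\omega,g\zeta)\asymp\frac{e^{-\eps|g|}d(\omega,\zeta)}{\delta(\omega)\delta(\zeta)},\qquad J_g\asymp\big(e^{-\eps|g|}\delta^{-2}\big)^D .
\end{equation}
By hyperbolicity, each of $d(\omega,\zeta)$, $\delta(\omega)$, $\delta(\zeta)$ is $\prec$ the sum of the other two, and $\min\delta\asymp e^{-\eps|g|}$. So \eqref{eq:layer} and \eqref{eq:lower} remain valid, and $\int\delta^{-D}\dd\nu\asymp1+|g|$. Balls in $Z$ are open in this section.

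\begin{proposition}\label{prop:porous}
There are a Patterson--Sullivan measure $\nu$ and $c>0$ with the following property. For all $g\in\Gamma$, $\xi\in Z$ and $0<s\le e^{-\eps|g|}$, the ball $B(\xi,s)$ contains a ball of radius $cs$ on which $J_g$ is almost everywhere constant.
\end{proposition}

We first deduce the theorem from this.

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
Write $J=J_g$ and $z=\frac1p-\frac{it}D$. By \eqref{eq:quasi},
\begin{equation}\label{eq:change2}
\E(\pi(g)\phi)\asymp\iint\big|J(\omega)^{-z}\phi(\omega)-J(\zeta)^{-z}\phi(\zeta)\big|^p\big(J(\omega)J(\zeta)\big)^{1/2}\dd\mu ,
\end{equation}
and $(J(\zeta)/J(\omega))^{1/2}\asymp u^{-D}$.

For the lower bound take $\phi=\one$. Where $u$ is below a small constant, the integrand is $\succ u^{-D}$, and $u^{-D}d^{-D}\succ\delta(\zeta)^{-D}$. Also $\nu\{\delta\ge c_1\}\ge\frac12$ for some constant $c_1>0$. Hence $\E(\pi(g)\one)\succ\int_{\delta\le c_2}\delta^{-D}\dd\nu\ge c_3|g|-C$. As $\|\pi(g)\one\|_W\ge1$, the lower bound follows.

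For the upper bound, let $\sigma(\omega)$ be the supremum of those $s\in[0,1]$ for which $J$ is almost everywhere constant on $B(\omega,s)$. The function $\sigma$ is $1$-Lipschitz. Put $E_s=\{\sigma<s\}$. For $s\le e^{-\eps|g|}$, take a maximal $2s$-separated subset $\{\xi_i\}$ of $E_{cs/2}$. The balls $B(\xi_i,s)$ are disjoint and lie in $E_{2s}$. By Proposition \ref{prop:porous}, each of them contains a ball of radius $cs/2$ that misses $E_{cs/2}$. The balls $B(\xi_i,2s)$ cover $E_{cs/2}$, so regularity gives $\nu(E_{2s})\ge(1+c')\nu(E_{cs/2})$. Iterating, we find $\alpha>0$, independent of $g$, such that
\[
f=\log^+\!\big(e^{-\eps|g|}/\sigma\big)\quad\text{satisfies}\quad\int e^{\alpha f}\dd\nu\prec1 .
\]

For almost every pair with $d(\omega,\zeta)<\max(\sigma(\omega),\sigma(\zeta))$, the integrand in \eqref{eq:change2} is $|\phi(\omega)-\phi(\zeta)|^p$. On the other pairs it is $\prec u^{-D}|\phi(\omega)|^p+u^D|\phi(\zeta)|^p$. Since $u^{-D}d^{-D}\prec d^{-D}+\delta(\zeta)^{-D}$, \eqref{eq:layer} gives
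\[
\int_{d(\omega,\zeta)\ge\sigma(\omega)}u^{-D}d^{-D}\dd\nu(\zeta)\prec1+|g|+f(\omega).
\]
By symmetry, $\E(\pi(g)\phi)\prec\E(\phi)+\int(1+|g|+f)|\phi|^p\dd\nu$.

Finally, we use the logarithmic Sobolev inequality \cite[Theorem 4.1]{BS}: on a bounded Ahlfors--David regular space, $\int|\phi|^p\log^+|\phi|^p\dd\nu\prec\|\phi\|_W^p$ whenever $\|\phi\|_p=1$. Together with $ab\le e^a+b\log^+b$ for $a,b\ge0$, it gives $\int f|\phi|^p\dd\nu\prec\|\phi\|_W^p$.
\end{proof}

To prove Proposition \ref{prop:porous} we need a geometric lemma. Let $X_n$ be the closed ball of radius $n$ about $o$.

\begin{lemma}\label{lem:copy}
There is $K$ such that every non-empty open set $U\subseteq Z$ admits a constant $c>0$ with the following property. For $n\ge0$, $\xi\in Z$ and $0<s\le e^{-\eps n}$, there are $\gamma\in\Gamma$ and a ball $B'\subseteq B(\xi,s)\cap\gamma U$ of radius $cs$, such that $\langle y,\eta\rangle_{\gamma o}\le K$ for all $y\in X_n$ and $\eta\in B'$.
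\end{lemma}

\begin{proof}
The group fixes no point of $Z$. By compactness, there is a finite set $T\subset\Gamma$ such that $\diam(T\xi_0)$ is bounded below uniformly in $\xi_0\in Z$. By hyperbolicity, for every $\xi_0\in Z$ and $x\in X$ there is then $\tau\in T$ with $\langle x,\tau\xi_0\rangle_o=O(1)$.

Fix $\xi_0\in U$ and a large constant $A$; the $O(1)$ terms below depend on neither. Choose $\gamma_1$ so that $\gamma_1o$ is within $O(1)$ of the point at distance $A+\eps^{-1}\log(1/s)$ from $o$ on a ray to $\xi$. Choose $\tau$ for $x=\gamma_1^{-1}o$, and put $\gamma=\gamma_1\tau$ and $\eta_0=\gamma\xi_0$. The rays from $o$ to $\xi$ and to $\eta_0$ both pass within $O(1)$ of $\gamma o$. So $d(\xi,\eta_0)\prec e^{-\eps A}s$.

Let $B'=B(\eta_0,cs)$ with $c\le e^{-\eps A}$. For $A$ large, $B'\subseteq B(\xi,s)$. For $\eta\in B'$ we have $\langle o,\eta\rangle_{\gamma o}=O(1)$, whereas $\langle o,y\rangle_{\gamma o}\ge|\gamma|-n\ge A-O(1)$ for $y\in X_n$. So for $A$ large, hyperbolicity forces $\langle y,\eta\rangle_{\gamma o}=O(1)$. Finally, $\gamma^{-1}$ is $O(e^{\eps|\gamma|})$-Lipschitz by \eqref{eq:quasi}. Hence $\gamma^{-1}B'\subseteq U$ if $c$ is small enough.
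\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:porous}]
For $\xi\in Z$, let $\Hor(\xi)$ be the set of pointwise limits
\[
b(x,y)=\lim_k\big(\rho(x,z_k)-\rho(y,z_k)\big),\qquad z_k\to\xi .
\]
Let $\Hor_n(\xi)$ be the set of their restrictions to $X_n\times X_n$. These functions are integer-valued and the graph has bounded degree, so only finitely many restrictions occur. A diagonal argument shows that $\Hor_n(\xi')\subseteq\Hor_n(\xi)$ for all $\xi'$ near $\xi$.

There is $R=R(K)$ such that, if $\langle y,\xi\rangle_x\le K$, then geodesics from $y$ to $z_k$ eventually pass within $R$ of $x$. In that case
\begin{equation}\label{eq:det}
b(y,x)=\min_{\rho(z,x)\le R}\big(\rho(y,z)+b(z,x)\big)\qquad\text{for all }b\in\Hor(\xi).
\end{equation}
Enlarging $K$ once and for all, this applies to all $y\in X_n$ when $x$ is far along a ray to $\xi$. So the cardinality of $\Hor_n(\xi)$, and hence that of $\Hor(\xi)$, is bounded uniformly in $n$ and $\xi$. (This finiteness goes back to Coornaert and Papadopoulos \cite{CP}.)

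\emph{The measure.} Let $\beta_\xi$ be the average of the elements of $\Hor(\xi)$. It is equivariant, and it is Borel in $\xi$, being the limit of the averages over $\Hor_n(\xi)$. So $J_g(\xi)=\exp(-\eps D\beta_\xi(g^{-1}o,o))$ satisfies $J_{gh}(\xi)=J_g(h\xi)J_h(\xi)$. Let $\nu_0$ be any Patterson--Sullivan measure, with derivatives $J^0_g$. By \eqref{eq:quasi} we have $J^0_g\asymp J_g$, so $\psi=\sup_gJ_g^0/J_g\asymp1$. The cocycle identities give $\psi(h\xi)J^0_h(\xi)=\psi(\xi)J_h(\xi)$ almost everywhere. Hence the normalisation $\nu$ of $\psi\nu_0$ is a Patterson--Sullivan measure with derivatives $J_g$.

\emph{Points of continuity.} In the situation of Lemma \ref{lem:copy}, \eqref{eq:det} shows the following.
\begin{itemize}
\item[$(*)$] For $\eta\in B'$ and $b\in\Hor(\eta)$, the restriction of $b$ to $X_n$ is determined, by a rule independent of $\eta$, by the restriction of $\gamma^{-1}b\in\Hor(\gamma^{-1}\eta)$ to $X_R$.
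\end{itemize}
Near a point where $\Hor_R$ has minimal cardinality, $\Hor_R$ is constant. Apply $(*)$ to such a neighbourhood. We find that every small ball contains a ball of comparable radius on which $\Hor_n$ is constant. So the closed set where $\Hor_n$ is not locally constant has no Lebesgue density points, and is null. Therefore
\[
\Omega=\{\xi:\text{each }\Hor_n\text{ is constant on some neighbourhood of }\xi\}
\]
has full measure. It is $\Gamma$-invariant.

\emph{Conclusion.} Choose $\xi_0\in\Omega$ maximising the cardinality of $\Hor(\xi_0)$. Choose $R'\ge R$ such that the elements of $\Hor(\xi_0)$ have distinct restrictions to $X_{R'}$, and a neighbourhood $U$ of $\xi_0$ on which $\Hor_{R'}$ is constant. By maximality, restriction is a bijection $\Hor(\xi)\to\Hor_{R'}(\xi_0)$ for every $\xi\in U\cap\Omega$. Apply Lemma \ref{lem:copy} to this $U$, with $n=|g|$. By $(*)$, the restrictions to $X_n$ of the elements of $\Hor(\eta)$, counted with multiplicity, are the same for all $\eta\in B'\cap\Omega$. Thus $J_g$ is constant on $B'\cap\Omega$.
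\end{proof}

\section{A counterexample}

In this section we prove Theorem \ref{thm:counter}. We perturb the word length by counting functions, in the spirit of Brooks quasimorphisms \cite{Bro}. For the general relation between such almost additive functions and Gibbs measures, see \cite{CRH}. The notation below is local to this section.

\subsection{The metric}
Let $F_2=\langle a,b\rangle$, with word length $\ell$. A \emph{$k$-marker} in a reduced word is an occurrence of a subword $b^{\pm1}a^{\pm k}b^{\pm1}$, with any choice of the three signs. Its \emph{sign} is that of the exponent of $a$. Let $S_k(g)$ be the number of sign changes in the sequence of $k$-markers of $g$, read from left to right. Put
\[
f(g)=\ell(g)+\sum_{i\ge1}i^{-2}S_{k_i}(g),\qquad k_i=2^{i^5}.
\]
Clearly $f(g^{-1})=f(g)$. If the product $gh$ has no cancellation, then at most one $k$-marker straddles the junction, so $0\le S_k(gh)-S_k(g)-S_k(h)\le2$. Hence
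\begin{equation}\label{eq:additive}
0\le f(gh)-f(g)-f(h)\le4 .
\end{equation}

Define $\rho(x,y)=f(x^{-1}y)+4$ for $x\neq y$. Applying \eqref{eq:additive} at the centre of a tripod shows that $\rho$ is a metric. It also shows that $\ell\le f\le5\ell$, that word geodesics become rough geodesics after reparametrisation, and that $\langle x,y\rangle_e=f(x\wedge y)+O(1)$, where $x\wedge y$ is the longest common prefix. So $\rho$ is hyperbolic and has the other properties required.

The boundary $Z$ consists of the infinite reduced words, and cylinders are balls for the visual metric $e^{-f(\xi\wedge\eta)}$. So for any visual metric and any Patterson--Sullivan measure $\nu$, with $h=\eps D$,
\[
\nu[v]\asymp e^{-hf(v)},\qquad d^D(\xi,\eta)\asymp\nu[\xi\wedge\eta],\qquad\nu[vw]\asymp\nu[v]\nu[w]\quad\text{if $vw$ is reduced.}
\]
Let $Y_v=\{y\in Z:vy\text{ is reduced}\}$. Then $J_v\asymp\nu[v]$ on $Y_v$. So $F_v=-h^{-1}\log J_v$ satisfies, almost everywhere,
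\begin{equation}\label{eq:F}
F_v=f(v)+O(1)\text{ on }Y_v,\qquad F_{vw}(y)=F_v(wy)+F_w(y).
\end{equation}

\subsection{Locality}
Suppose, for a contradiction, that $\E(\pi(v)\one)\prec\ell(v)$ for all $v\ne e$, for some $\nu$, $p$ and $t$.

\begin{lemma}\label{lem:local}
For every $v\neq e$ and every integer $L\ge1$, there is a function $G_{v,L}$ on $Y_v$, depending only on the first $L$ letters, such that $\int_{Y_v}|F_v-G_{v,L}|\dd\nu\prec(\ell(v)/L)^{1/p}$.
\end{lemma}

\begin{proof}
We have $\E(\pi(v)\one)\ge\E(|\pi(v)\one|)$. Restrict the latter integral to $[v]\times[v]$ and change variables. On $Y_v$ we have $|J_v(y)^{-1/p}-J_v(y')^{-1/p}|^p\asymp\nu[v]^{-1}|F_v(y)-F_v(y')|^p$, so
\[
\iint_{Y_v^2}\frac{|F_v(y)-F_v(y')|^p}{\nu[y\wedge y']}\dd\nu(y)\dd\nu(y')\prec\ell(v).
\]
Let $E_n$ denote averaging over cylinders of length $n$. The sum of $1/\nu[w]$ over the prefixes $w$ of $y\wedge y'$ is $\prec1/\nu[y\wedge y']$. So Jensen's inequality gives
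\[
\sum_{n\ge1}\int_{Y_v}|F_v-E_nF_v|^p\dd\nu\prec\ell(v).
\]
Take $G_{v,L}=E_nF_v$, where $n\le L$ minimises the summand.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
We test Lemma \ref{lem:local} on a random word that has many markers, separated by rapidly growing gaps.

Fix a large constant $M\ge4p+1$, and then let $i$ be large. Implied constants will not depend on $i$. Put $k=k_i$, $R=e^{hk}$ and $m^\pm=ba^{\pm k}b$, so that $\nu[m^\pm]\asymp1/R$. Define
\[
K=\lfloor\log_M(hk/2)\rfloor-1,\qquad\alpha_j=M^{K+1-j},\qquad L_j=\lceil Re^{-\alpha_j}\rceil\qquad(0\le j<K).
\]
Then $K\asymp i^5$, $L_0\ge\sqrt R\ge K(k+2)$, and $L_j\le2Re^{-M^2}$.

For $1\le j<K$, let $\mathcal Z_j$ be the set of reduced words that have length in $[L_j,2L_j)$, begin and end with $b$, and contain no $k$-marker. Among the words of a given length $n\ge5$, those that begin and end with $b$ have cylinders of total measure $\asymp1$. Those that contain a $k$-marker have cylinders of total measure $\prec n/R$. So, for $M$ large, $\sum_{z\in\mathcal Z_j}\nu[z]\asymp L_j$.

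Choose the following independently:
\begin{itemize}
\item uniform signs $\tau_1,\dots,\tau_K$;
\item words $z_j\in\mathcal Z_j$, with probability proportional to $\nu[z_j]$;
\item a point $y\in[b]$, with law proportional to $\nu$.
\end{itemize}
For $1\le j\le K$, put
\[
v_j=m^{\tau_1}z_1m^{\tau_2}\cdots z_{j-1}m^{\tau_j},\qquad w_j=v_j^{-1}v_K,\qquad y_j=w_jy .
\]
Then $v_j$ and $y_j$ are independent, and $\ell(v_j)\prec L_{j-1}$.

We bound the density of the law of $y_j=z_jm^{\tau_{j+1}}y_{j+1}$ with respect to $\nu$. The cylinders $[zm^\pm]$ with $z\in\mathcal Z_j$ are disjoint, because $m^\pm$ is the first $k$-marker of $zm^\pm$. Also $J_{zm^\pm}\asymp\nu[z]/R$ on $[b]$. So passing from $y_{j+1}$ to $y_j$ multiplies the supremum of the density by at most $CR/L_j\le Ce^{\alpha_j}$. For $j<K$ and $M$ large, the density of $y_j$ is therefore at most
\[
C^{K+1-j}\exp\Big(\sum_{l=j}^{K-1}\alpha_l\Big)\le e^{3\alpha_j}.
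\]
In particular, \eqref{eq:F} holds almost surely at the points where we use it. Lemma \ref{lem:local} now gives
\begin{equation}\label{eq:error}
\mathbb{E}\big|F_{v_j}(y_j)-G_{v_j,L_j}(y_j)\big|\prec e^{3\alpha_j}(L_{j-1}/L_j)^{1/p}\prec e^{3\alpha_j-(M-1)\alpha_j/p}\le e^{-\alpha_j}.
\end{equation}

Let $T=F_{v_K}(y)$ and $\Sigma=\sum_{j<K}\tau_j\tau_{j+1}$. We estimate $\mathbb{E}[T\Sigma]$ in two ways.

First, $T=F_{v_j}(y_j)+F_{w_j}(y)$ by \eqref{eq:F}. The variable $F_{w_j}(y)$ does not involve $\tau_j$. The variable $G_{v_j,L_j}(y_j)$ does not involve $\tau_{j+1}$, because the first $L_j$ letters of $y_j$ belong to $z_j$. So both are orthogonal to $\tau_j\tau_{j+1}$, and \eqref{eq:error} yields
\[
|\mathbb{E}[T\Sigma]|\prec\sum_{j<K}e^{-\alpha_j}\prec1 .
\]

Second, the only $k$-markers of $v_K$ are the $K$ displayed ones, so $S_k(v_K)=(K-1-\Sigma)/2$. For $k'\neq k$, the number $S_{k'}(v_K)$ does not depend on the signs $\tau_j$. By \eqref{eq:F},
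\[
T=f_0-\frac{\Sigma}{2i^2}+O(1),
\]
where $f_0$ depends only on the words $z_j$. As $\mathbb{E}\Sigma=0$ and $\mathbb{E}\Sigma^2=K-1$, we get
\[
\mathbb{E}[T\Sigma]=-\frac{K-1}{2i^2}+O(\sqrt K).
\]

Comparing the two estimates gives $\sqrt K\prec i^2$. Since $K\asymp i^5$, this fails for large $i$, and the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{Bec} W.~Beckner, \emph{Logarithmic Sobolev inequalities and the existence of singular integrals}, Forum Math. \textbf{9} (1997), 303--323.

\bibitem{BHM} S.~Blach\`ere, P.~Ha\"issinsky and P.~Mathieu, \emph{Harmonic measures versus quasiconformal measures for hyperbolic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011), 683--721.

\bibitem{BS0} K.~Boucher and J.~\v{S}pakula, \emph{Sobolev spaces and uniform boundary representations}, arXiv:2306.09999.

\bibitem{BS} K.~Boucher and J.~\v{S}pakula, \emph{Boundary representations of hyperbolic groups: the log--Sobolev case}, arXiv:2408.06446.

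\bibitem{BL} H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{Bro} R.~Brooks, \emph{Some remarks on bounded cohomology}, in: Riemann surfaces and related topics, Ann. of Math. Stud. \textbf{97} (1981), 53--63.

\bibitem{CRH} P.~D.~Carrasco and F.~Rodriguez-Hertz, \emph{Thermodynamic formalism for quasimorphisms: bounded cohomology and statistics}, arXiv:2504.06054.

\bibitem{Coo} M.~Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. \textbf{159} (1993), 241--270.

\bibitem{CP} M.~Coornaert and A.~Papadopoulos, \emph{Horofunctions and symbolic dynamics on Gromov hyperbolic groups}, Glasg. Math. J. \textbf{43} (2001), 425--456.

\bibitem{FKT} R.~L.~Frank, T.~K\"onig and H.~Tang, \emph{Classification of solutions of an equation related to a conformal log Sobolev inequality}, arXiv:2003.08135.

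\bibitem{GZ} C.~Gartland and T.~Zheng, \emph{Uniformly Lipschitz hyperbolic group actions on $\ell^p$}, arXiv:2609.30583.

\bibitem{GM} D.~M.~Gerontogiannis and B.~Mesland, \emph{The logarithmic Dirichlet Laplacian on Ahlfors regular spaces}, arXiv:2309.16636.

\bibitem{Nica} B.~Nica, \emph{Proper isometric actions of hyperbolic groups on $L^p$-spaces}, Compos. Math. \textbf{149} (2013), 773--792.

\bibitem{NS} B.~Nica and J.~\v{S}pakula, \emph{Strong hyperbolicity}, Groups Geom. Dyn. \textbf{10} (2016), 951--964.

\end{thebibliography}

\end{document}
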